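\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cspn}{\overline{\mathrm{span}}}
\newcommand{\sol}{\mathrm{sol}}
\numberwithin{equation}{section}

\begin{document}

\title[Weakly compact generation of bands]{A short proof that weakly compact generation as a band implies WCG in order continuous Banach lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Avil\'es, Guirao, Lajara, Rodr\'iguez and Tradacete proved that an order continuous Banach lattice is WCG whenever some weakly compact set generates it as a band. We give an elementary proof. The set is well-ordered, and each of its elements is replaced by the component disjoint from the earlier ones. The Hahn--Banach theorem then shows that the solid hull of these components is weakly compact.
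\end{abstract}

\maketitle

\section{The problem}

This note gives a short proof of the main theorem of~\cite{AGLRT}, which compares two ways of generating a Banach lattice from a weakly compact set. For a subset $A$ of a Banach lattice, we write $\cspn(A)$ for its closed linear span, $I(A)$ for the closed ideal it generates and $B(A)$ for the band it generates.

\begin{definition}
A Banach lattice $X$ is called WCG if $X=\cspn(K)$ for some weakly compact $K\subset X$. It is called BWCG if $X=B(K)$ for some weakly compact $K\subset X$.
\end{definition}

The first property implies the second, and $\ell_\infty$ shows that the converse fails. Even generation as a closed sublattice does not imply WCG, as was shown in~\cite{ART} in answer to a question of Diestel. For order continuous Banach lattices, however, BWCG and WCG coincide \cite[Theorem~3.1]{AGLRT}. Earlier results in this direction are Johnson's observation on unconditional bases of WCG spaces, recorded in~\cite{Ros}, and the fact that $X$ is WCG when both $X$ and $X^*$ are order continuous \cite[p.~194]{BVL}.

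We know of two proofs of the theorem, both in~\cite{AGLRT}. One combines the Davis--Figiel--Johnson--Pe\l czy\'nski factorization with the result of~\cite{BVL}. The other, more direct, takes a maximal disjoint family of positive vectors in the solid hull of~$K$. It expands vectors along this family to show that the family generates~$X$, and it proves that the solid hull of the family is weakly compact by means of Eberlein's theorem and the following \emph{disjoint sequence theorem} \cite[Proposition~2.5.12]{MN}: a disjoint sequence in the solid hull of a weakly precompact set is weakly null. The expansion can be avoided, but the disjoint sequence theorem carries the weight of that proof. Its textbook proof for weakly compact sets \cite[Theorem~4.34]{AB} builds an operator into~$\ell_1$ out of disjoint functionals and applies Schur's theorem.

The proof below uses none of these results. We keep from~\cite{AGLRT} the idea of generating $X$ by the solid hull of a disjoint family. Instead of taking an arbitrary maximal family, we disjointify $K$ along a well-ordering, as one does with sets in measure theory. The resulting family generates~$X$ by an immediate induction. It is also \emph{triangular}: the piece cut from $x\in K$ is disjoint from every earlier element of~$K$, and not only from the earlier pieces. A functional that has been defined on the earlier elements can therefore still be given either sign on the new piece, and this is all that weak compactness requires. Successive choices of signs are familiar from the gliding hump proof of Schur's theorem. Here triangularity does away with the humps and the error terms.

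Section~\ref{s:basic} lists the standard facts that are used. Section~\ref{s:oc} contains the whole proof (Lemma~\ref{l:signs} and Theorem~\ref{t:main}), which also covers the weakly precompact version in \cite[Remark~3.4]{AGLRT}. Section~\ref{s:misc} adds an example and a comment on the hypothesis.

Scalars are real, and our terminology is that of \cite{AB,MN}. We write $X^*_+$ for the cone of positive functionals on~$X$.

\section{Basic facts}\label{s:basic}

Let $X$ be a Banach lattice and $A\subset X$. We denote by $A^\perp$ the set of vectors disjoint from all members of~$A$, and by $\sol(A)$ the solid hull of $A$, that is, the union of the intervals $[-|a|,|a|]$ with $a\in A$. The closed linear span of a solid set is an ideal, by the Riesz decomposition property. We also recall that
\begin{equation}\label{e:add}
 |x+y|=|x|+|y| \quad\text{whenever $x$ and $y$ are disjoint.}
\end{equation}

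A set is \emph{weakly precompact} if each of its sequences has a weakly Cauchy subsequence. Weakly compact sets have this property, by the elementary half of the Eberlein--\v{S}mulian theorem.

Order continuity enters only through two of its classical characterizations; see \cite[Theorem~2.4.2 and Corollary~2.4.4]{MN} and Remark~\ref{r:one} below.

\begin{proposition}\label{p:oc}
In an order continuous Banach lattice $X$:
\begin{enumerate}
\item[(i)] order intervals are weakly compact;
\item[(ii)] each closed ideal $J$ is a band, and $X=J\oplus J^\perp$.
\end{enumerate}
\end{proposition}

\section{Order continuous Banach lattices}\label{s:oc}

\begin{theorem}\label{t:main}
Let $K$ be a non-empty weakly precompact subset of an order continuous Banach lattice~$X$. Then $B(K)=\cspn(W)$ for some weakly compact set $W\subset\sol(K)$. In particular, $X$ is BWCG exactly when it is WCG.
\end{theorem}

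One lemma is needed. It is the triangular case of the disjoint sequence theorem, and this case can be proved directly.

\begin{lemma}\label{l:signs}
Let $Y_1\subset Y_2\subset\cdots$ be linear subspaces of a Banach lattice~$X$, and let $y_n\in Y_n$ and $v_n\in Y_{n+1}\cap Y_n^\perp$ for all~$n$. If $y_n+v_n\to0$ weakly, then $f(|v_n|)\to 0$ for every $f\in X^*_+$.
\end{lemma}

\begin{proof}
Consider the seminorm $p(x):=f(|x|)$. We construct a linear functional $g$ with $|g|\le p$ on $Y_1,Y_2,\dots$ in turn, starting with $g=0$ on~$Y_1$.

Suppose that $g$ has been defined on~$Y_n$. Extend it linearly to $Y_n+\R v_n$ by setting $g(v_n):=p(v_n)$ if $g(y_n)\ge0$, and $g(v_n):=-p(v_n)$ otherwise. This is consistent, since $v_n\in Y_n$ only if $v_n=0$. The bound is preserved, because for $y\in Y_n$ and $t\in\R$ we have
$$
 |g(y+tv_n)|\le p(y)+|t|\,p(v_n)\stackrel{\eqref{e:add}}{=}p(y+tv_n).
$$
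Now extend $g$ to $Y_{n+1}$ by the Hahn--Banach theorem, keeping $|g|\le p$.

A last extension, from $\bigcup_nY_n$ to~$X$, gives $g\in X^*$, since $p\le\|f\|\,\|\cdot\|$. By the choice of signs, $f(|v_n|)\le|g(y_n+v_n)|\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Fix a well-ordering $\prec$ of~$K$. For $x\in K$, let $J_x$ be the closed ideal generated by $\{y\in K: y\prec x\}$. By Proposition~\ref{p:oc}(ii), there is $u_x\in J_x^\perp$ with $x-u_x\in J_x$, and $|u_x|\le|x|$ by~\eqref{e:add}. Put
$$
 W:=\bigcup_{x\in K}[-|u_x|,|u_x|]\subset\sol(K).
$$

\emph{The set $W$ generates $B(K)$.} The space $Z:=\cspn(W)$ is a closed ideal contained in~$B(K)$. If $Z$ contains the predecessors of $x\in K$, then it contains $J_x$ as well as~$u_x$, and hence it contains~$x$. By induction, $K\subset Z$. As $Z$ is a band, $Z=B(K)$.

\emph{For $f\in X^*_+$ and $\varepsilon>0$, only finitely many $x\in K$ satisfy $f(|u_x|)\ge\varepsilon$.} Otherwise there is a sequence $x_0\prec x_1\prec\cdots$ of such points, and after passing to a subsequence it is weakly Cauchy. For $n\ge1$ put $Y_n:=J_{x_n}$ and $v_n:=u_{x_n}$. Then
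$$
 y_n:=(x_n-v_n)-x_{n-1}\in Y_n,
 \qquad
 v_n=x_n-(x_n-v_n)\in Y_{n+1}\cap Y_n^\perp,
$$
and $y_n+v_n=x_n-x_{n-1}\to0$ weakly. Lemma~\ref{l:signs} gives $f(|v_n|)\to0$, a contradiction.

\emph{The set $W$ is weakly compact.} In a cover of $W$ by weakly open sets, some member $U$ contains~$0$. It therefore contains $\{z: f(|z|)<\varepsilon\}$ for some $f\in X_+^*$ and $\varepsilon>0$: take for $f$ the sum of the moduli of the functionals that define a basic neighbourhood of $0$ inside~$U$. By the previous step, $U$ contains all but finitely many of the intervals $[-|u_x|,|u_x|]$. The remaining ones are weakly compact by Proposition~\ref{p:oc}(i), so there is a finite subcover.

Finally, if $X$ is BWCG, we apply this to a weakly compact set $K$ with $B(K)=X$ and conclude that $X$ is WCG. The converse is trivial.
\end{proof}

Since $K$ was only assumed to be weakly precompact, we also recover \cite[Remark~3.4 and Corollary~3.5]{AGLRT}.

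\begin{corollary}
If a weakly precompact set generates an order continuous Banach lattice~$X$, either as a band or as a Banach space, then $X$ is WCG.
\end{corollary}

\section{Miscellaneous remarks}\label{s:misc}

The set $W$ cannot in general be taken to be all of $\sol(K)$ (cf.\ \cite[p.~108]{MN}). The following familiar example shows what the construction discards.

\begin{example}
Let $X=c_0(L_1[0,1])$, let $r_n$ be the $n$th Rademacher function, and let $x_n:=(r_n,\dots,r_n,0,0,\dots)$, with $n$ non-zero entries. The sequence $(x_n)$ is weakly null, so $K:=\{0\}\cup\{x_n:n\ge1\}$ is weakly compact. The moduli $|x_n|=(1,\dots,1,0,0,\dots)$ form a copy of the summing basis of~$c_0$, so $\sol(K)$ is not relatively weakly compact. For the ordering $0\prec x_1\prec x_2\prec\cdots$, the vector $u_{x_n}$ retains only the $n$th entry of~$x_n$. The moduli $|u_{x_n}|$ thus form a copy of the unit vector basis of~$c_0$, which is weakly null.
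\end{example}

\begin{remark}\label{r:one}
Weak compactness of order intervals is the only property of~$X$ on which the proof depends, because part~(ii) of Proposition~\ref{p:oc} follows from part~(i) by a standard argument. Let $J$ be a closed ideal and $x\ge0$. The set $D:=J\cap[0,x]$ is directed upwards, so the weakly compact sets $J\cap[v,x]$, $v\in D$, have the finite intersection property. A point $w$ common to all of them is the largest element of~$D$. For each $y\in J$ we have $w+\big((x-w)\wedge|y|\big)\in D$, which forces $(x-w)\wedge|y|=0$. Thus $x=w+(x-w)\in J+J^\perp$. It follows that $X=J\oplus J^\perp$, and so $J=J^{\perp\perp}$ is a band.
\end{remark}

\end{document}
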